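\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HH}{\mathcal{H}}

\title[The Laplace Transform in the Circle Problem]{A Short Proof of the Laplace
Transform Asymptotic in the Gauss Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $P_2(t)$ be the error term in the Gauss circle problem. Hulse, Kuan,
Lowry-Duda, and Walker proved that
$\int_0^\infty P_2(t)^2 e^{-t/R}\,dt = CR^{3/2}-R+O(R^{1/2+\epsilon})$
through the spectral expansion of a double Dirichlet series. We give a short,
self-contained proof, with error term $O(R^{1/2}\log^2 R)$. The two main terms
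come from Green's formula on a disc, and the error term comes from an energy
estimate.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss circle problem asks how closely the area of a large disc predicts the
number of lattice points inside it. With $r_2(n)$ the number of integer
solutions of $a^2+b^2=n$, the count and its discrepancy are
\begin{equation*}
  S_2(t):=\sum_{0\le n\le t} r_2(n), \qquad P_2(t):=S_2(t)-\pi t.
\end{equation*}
One expects that $P_2(t)\ll t^{1/4+\epsilon}$, and this is true in mean square:
the integral $\int_0^R P_2(t)^2\,dt$ equals a constant times $R^{3/2}$, with an
error of $O(R^{1+\epsilon})$. See Nowak~\cite{Nowak} for a sharper bound.

Exponential smoothing exposes a second main term. Ivi\'c~\cite{Ivic96} found this
term with error $O(R^{5/6+\epsilon})$, and later~\cite{Ivic01} reached
$O(R^{2/3+\epsilon})$ by means of Chamizo's estimates~\cite{Chamizo} for
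$\sum r_2(n)r_2(n+h)$. The main theorem of Hulse, Kuan, Lowry-Duda, and
Walker~\cite[Theorem~1.1]{HKLW} lowers the error to
$O_\epsilon(R^{1/2+\epsilon})$. We prove their theorem in the following slightly
stronger form.

\begin{theorem}\label{thm:main}
For $R\ge 2$,
\begin{equation*}
  \int_0^\infty P_2(t)^2e^{-t/R}\,dt
  =\frac14\Big(\frac R\pi\Big)^{\frac32}\sum_{n\ge1}\frac{r_2(n)^2}{n^{3/2}}
  -R+O\big(R^{\frac12}\log^2R\big).
\end{equation*}
\end{theorem}

We share with~\cite{HKLW} the use of the automorphic function
$F=y|\theta|^4$ and of the spectral gap $\frac14$. In that work, $F$ is
regularized with Eisenstein series and paired with spectrally expanded
Poincar\'e series. This continues a double Dirichlet series meromorphically, and
the main terms emerge from cancellation among many residues.

Here no spectral expansion, Eisenstein series, or analytic continuation is
needed. In \S\ref{sec:decomposition} we express the Laplace transform through
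the mean of $F$ over a single Euclidean circle. Green's formula then produces
the term $-R$ and replaces $F$ by its Laplacian $g$, which is bounded. In
\S\ref{sec:fourier} we prove the spectral gap and use it to estimate the nonzero
Fourier coefficients of $g$. In \S\ref{sec:moment} these coefficients give the
error term, while the zeroth coefficient gives the leading term. The only facts
about modular forms that we quote are the transformation
laws~\eqref{eq:theta} and the fundamental domain of the theta group.

Several of the tools have earlier sources. Removing growth at the cusps with an
invariant differential operator is a known device; see~\cite{KR}, for example.
The wave operator and energy in \S\ref{sec:fourier} are those of Lax and
Phillips~\cite{LP}. Applying them to a Poincar\'e series is a time-dependent
form of the resolvent argument of Selberg~\cite{Selberg} and of Goldfeld and
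Sarnak~\cite{GS}, and is akin to the treatment of horocycle averages by
differential equations in~\cite{Burger,Ravotti}. For smooth functions, spectral
theory gives Fourier coefficient bounds with better dependence on the frequency
than ours~\cite{BSY,SU}, but we do not need them.

\section*{Directions for Further Research}

Our argument does not recover the other results of~\cite{HKLW}, such as the
continuation of $\sum P_2(n)^2n^{-s}$ to the whole plane, or the finer expansion
obtained there under the Riemann Hypothesis. It would be interesting to know how
much of this the energy method can reach, and whether it adapts to the divisor
problem.

\section{Decomposition of the Laplace Transform}\label{sec:decomposition}

In this section, we reduce the Laplace transform to the integral of a bounded
automorphic function against an explicit kernel. Write $z=x+iy$ for a point of
the upper half-plane $\HH$, and put
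\begin{equation*}
  d\mu=\frac{dx\,dy}{y^2},\qquad \Delta=y^2(\partial_x^2+\partial_y^2),
  \qquad \rho=\pi R.
\end{equation*}
Throughout the proof, $R\ge2$ and implied constants are absolute.

\subsection{A Bounded Automorphic Function}

The function $\theta(z)=\sum_{n\in\mathbb Z}e^{\pi in^2z}$ has period $2$, and
Poisson summation gives
\begin{equation}\label{eq:theta}
  \theta(-1/z)^2=-iz\,\theta(z)^2,\qquad
  \theta(\pm1-1/z)^2=-iz\Big(\sum_{n\in\mathbb Z}e^{\pi i(n+\frac12)^2z}\Big)^2.
\end{equation}
Hence
\begin{equation}\label{eq:F}
  F(z):=y|\theta(z)|^4
  =y\sum_{m,n\ge0}r_2(m)r_2(n)e^{\pi i(m-n)x-\pi(m+n)y}
\end{equation}
is invariant under the theta group $\Gamma\subset\mathrm{PSL}_2(\mathbb Z)$,
generated by $z\mapsto z+2$ and $z\mapsto-1/z$. A fundamental domain for
$\Gamma$ is the ideal triangle
\begin{equation*}
  T=\{z\in\HH:|x|\le1,\ |z|\ge1\},
\end{equation*}
of area $\pi$, and the stabilizer $\Gamma_\infty$ of $\infty$ is generated by
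$z\mapsto z+2$. See~\cite{Knopp} for these classical facts.

\begin{lemma}\label{lem:g}
The function $g:=\Delta F$ is $\Gamma$-invariant and bounded on $\HH$. For
$y\ge1$, we have $g(z)\ll y^3e^{-\pi y}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:theta} and~\eqref{eq:F}, the functions $F(z)-y$ and $F(\pm1-1/z)$,
together with their second derivatives, are $O(ye^{-\pi y})$ for $y\ge1$. Now
$\Delta y=0$, and $\Delta$ commutes with isometries. So $g$ is invariant,
satisfies the stated bound, and tends to $0$ at each vertex of $T$.
\end{proof}

\subsection{The Kernel}

Let $K(z)=\log(\rho/|z-i\rho|)$ on the disc $|z-i\rho|<\rho$, and let $K(z)=0$
elsewhere. For $h\in\mathbb Z$, set
\begin{equation*}
  k_h(y)=\int_{-\infty}^\infty K(x+iy)e^{\pi ihx}\,dx.
\end{equation*}

\begin{lemma}\label{lem:K}
For $0<y\le\rho/2$ and $h\ne0$,
\begin{equation*}
  k_0(y)=\frac{2^{5/2}y^{3/2}}{3\rho^{1/2}}\Big(1+O\Big(\frac y\rho\Big)\Big),
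  \qquad k_h(y)\ll\frac{y^{1/2}}{h^2\rho^{3/2}}.
\end{equation*}
Moreover, $\int_\HH K\,dx\,dy=\pi\rho^2/2$ and $\int_\HH K\,d\mu<\infty$.
\end{lemma}

\begin{proof}
At height $y$ the kernel is supported on $|x|\le a$, where
$a^2=2\rho y-y^2\le\frac34\rho^2$. On this interval,
\begin{equation*}
  K=-\frac12\log\Big(1-\frac{a^2-x^2}{\rho^2}\Big)
  =\frac{a^2-x^2}{2\rho^2}\Big(1+O\Big(\frac y\rho\Big)\Big),
\end{equation*}
and integration gives the formula for $k_0$. Also $K$ vanishes at $x=\pm a$,
while $K_x\ll a/\rho^2$ and $K_{xx}\ll1/\rho^2$ in between. Two integrations by
parts give $k_h\ll a/(h\rho)^2$. The Euclidean integral is computed in polar
coordinates. Together with the formula for $k_0$, it shows that
$\int K\,d\mu$ is finite.
\end{proof}

\subsection{Green's Formula}

\begin{proposition}\label{prop:green}
We have
\begin{equation*}
  \int_0^\infty P_2(t)^2e^{-t/R}\,dt=R^2\int_\HH Kg\,d\mu-R+O(e^{-R}).
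\end{equation*}
\end{proposition}

\begin{proof}
By~\eqref{eq:theta},
\begin{equation*}
  \int_0^\infty P_2(t)e^{-t/R}\,dt=R\,\theta(i/\rho)^2-\pi R^2
  =\pi R^2\sum_{n\ge1}r_2(n)e^{-\pi^2nR}.
\end{equation*}
Differentiating in $R$ shows that $\int_0^\infty tP_2(t)e^{-t/R}\,dt\ll e^{-R}$.
Since $P_2^2=S_2^2-\pi^2t^2-2\pi tP_2$, it follows that
\begin{equation}\label{eq:PtoS}
  \int_0^\infty P_2(t)^2e^{-t/R}\,dt
  =\int_0^\infty S_2(t)^2e^{-t/R}\,dt-2\pi^2R^3+O(e^{-R}).
\end{equation}

Let $M$ be the mean of $F$ over the circle $|z-i\rho|=\rho$ with respect to
Euclidean arc length, and put $\eta=1/(2\rho)$, so that $2\pi\eta=1/R$. The map
$z\mapsto-1/z$ sends the point $i\rho(1+e^{i\tau})$ of this circle to
$\eta\tan(\tau/2)+i\eta$. Using the invariance of $F$, and then
integrating~\eqref{eq:F} termwise, we find
\begin{equation*}
  M=\frac1\pi\int_{-\infty}^\infty F(x+i\eta)\frac{\eta\,dx}{x^2+\eta^2}
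  =\eta\sum_{m,n\ge0}r_2(m)r_2(n)e^{-\pi\eta(|m-n|+m+n)}.
\end{equation*}
As $|m-n|+m+n=2\max(m,n)$, expanding the square $S_2(t)^2$ gives
\begin{equation}\label{eq:StoM}
  \int_0^\infty S_2(t)^2e^{-t/R}\,dt
  =R\sum_{m,n\ge0}r_2(m)r_2(n)e^{-\max(m,n)/R}=2\pi R^2M.
\end{equation}

Now consider $f(z)=F(z)-\Im(-1/z)$, which satisfies $\Delta f=g$. It is bounded
on the disc $|z-i\rho|<\rho$, because $-1/z$ maps the disc onto the half-plane
$y>\eta$, where $F-y$ is bounded. For $0<b<\rho$, Green's formula says that the
mean of $f$ over $|z-i\rho|=b$ equals
\begin{equation*}
  f(i\rho)+\frac1{2\pi}\int_{|z-i\rho|<b}\log\frac b{|z-i\rho|}\,g(z)\,d\mu.
\end{equation*}
Let $b\to\rho$. Dominated convergence applies by Lemmas~\ref{lem:g}
and~\ref{lem:K}, and yields
\begin{equation*}
  M-\eta=F(i\rho)-2\eta+\frac1{2\pi}\int_\HH Kg\,d\mu.
\end{equation*}
Since $F(i\rho)=\rho+O(\rho e^{-\pi\rho})$, we obtain
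\begin{equation*}
  2\pi R^2M=2\pi^2R^3-R+R^2\int_\HH Kg\,d\mu+O(e^{-R}).
\end{equation*}
The proposition now follows from~\eqref{eq:PtoS} and~\eqref{eq:StoM}.
\end{proof}

\section{Analysis of the Fourier Coefficients}\label{sec:fourier}

In this section, we estimate the coefficients
\begin{equation*}
  g_h(y)=\frac12\int_{-1}^1g(x+iy)e^{-\pi ihx}\,dx.
\end{equation*}
We use only that $g$ is real, continuous, bounded, and $\Gamma$-invariant.

\begin{proposition}\label{prop:fourier}
For $h\ne0$ and $L\ge1$,
\begin{equation*}
  \int_{e^{-L}}^\infty|g_h(y)|\,y^{-3/2}\,dy\ll|h|^{1/2}L^2.
\end{equation*}
\end{proposition}

\subsection{Two Geometric Lemmas}

The first lemma is a standard count (compare~\cite[Lemma~2.10]{Iwaniec}).

\begin{lemma}\label{lem:count}
For $z\in\HH$ and $0<Y\le1$, at most $\pi/Y$ cosets
$\gamma\in\Gamma_\infty\backslash\Gamma$ satisfy $\Im\gamma z\ge Y$.
\end{lemma}

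\begin{proof}
A coset is determined by its bottom row $\pm(c,d)$, a coprime pair. If
$\Im\gamma z\ge Y$, then the vector $(cz+d)/\sqrt y\in\mathbb C$ has length at
most $Y^{-1/2}$. The vectors of two distinct cosets span a parallelogram of area
$|cd'-c'd|\ge1$, so the lines they generate meet at an angle of at least $Y$.
\end{proof}

The second lemma is the spectral gap. It is known for hyperbolic
triangles~\cite[pp.~219--220]{Buser}. Our proof combines Hardy's inequality,
used as in~\cite{McKean}, with a nodal domain argument in the spirit
of~\cite{Otal}. Here $\nabla$ denotes the Euclidean gradient.

\begin{lemma}\label{lem:gap}
Let $u$ be a smooth function on $\HH$ whose restriction to $T$ has compact
support, and suppose that $\int_Tu\,d\mu=0$. Then
\begin{equation*}
  \int_T|\nabla u|^2\,dx\,dy\ge\frac14\int_T|u|^2\,d\mu.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $u$ is real. Call a path $[0,1]\to T$ \emph{spanning} if it
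meets all three sides of $T$. Any two spanning paths $\alpha,\beta$ intersect.
Indeed, suppose not, and choose a point of $\alpha$ on each side. With its
vertices added, $T$ is a closed topological disc. The chosen points cut its
boundary into three arcs, none of which meets all three sides. So $\beta$ joins
two different arcs, at points which are separated on the boundary by two points
of $\alpha$. This contradicts the Jordan curve theorem.

Let $c=\sup_\alpha\min_\alpha u$, taken over spanning paths. By definition, no
spanning path lies in $\{u>c\}$. Since spanning paths intersect, we have
$c\le\max_\beta u$ for every spanning $\beta$, so none lies in $\{u<c\}$ either.
Thus each component $\Omega$ of $\{z\in T:u(z)\ne c\}$ misses a side of $T$. We
claim that $v=u-c$ satisfies
\begin{equation}\label{eq:hardy}
  \int_\Omega|\nabla v|^2\,dx\,dy\ge\frac14\int_\Omega v^2\,d\mu.
\end{equation}

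Both integrals are invariant under hyperbolic isometries, and the isometries of
an ideal triangle permute its sides transitively. We may therefore assume that
$\Omega$ misses the side $|z|=1$. For $|x|<1$, the vertical slice of $\Omega$
above $x$ is then a disjoint union of open intervals $I$. The function $v$
vanishes at their finite endpoints, and $v^2/y\to0$ as $y\to\infty$.
Integration by parts gives
\begin{equation*}
  0\le\int_I\Big(v_y-\frac v{2y}\Big)^2dy
  =\int_I\Big(v_y^2-\frac{v^2}{4y^2}\Big)dy.
\end{equation*}
Summing over $I$ and integrating in $x$ proves~\eqref{eq:hardy}. Finally, sum
over $\Omega$ and note that $\int_Tv^2\,d\mu=\int_Tu^2\,d\mu+\pi c^2$.
\end{proof}

\subsection{The Energy Estimate}

We detect $g_h$ with a Poincar\'e series which nearly solves the wave equation
$\Box u=0$, where $\Box=\partial_t^2-\Delta-\frac14$. We write $\|\cdot\|$ for
the norm of $L^2(T,d\mu)$.

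\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
Since $g_{-h}=\overline{g_h}$, we may take $h\ge1$. The range $y\ge1/h$
contributes $O(h^{1/2})$ because $g$ is bounded. It therefore suffices to bound
the integral over $J=(e^{-L}/h,1/h)$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Let $\omega$ be any smooth complex function with compact support in $(0,L)$ and
$|\omega|\le1$. Put $\phi(s)=\int_{-\infty}^s\omega$, so that $|\phi|\le L$, and
define
\begin{equation*}
  p(z,t)=y^{1/2}\phi(t+\log hy)\,\chi(hy)e^{-\pi ihx},\qquad
  u(z,t)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}p(\gamma z,t).
\end{equation*}
The function $p$ is supported where $e^{-t}\le hy\le2$. Hence the sum is locally
finite, $u$ is smooth and vanishes for $t\le-\log2$, and $u(\cdot,t)|_T$ is
supported in one compact set for all $t\le L$. Unfolding gives
\begin{equation}\label{eq:unfold}
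\begin{split}
  \int_Tu(z,t)\,d\mu&=0,\\
  \int_Tg(z)u_t(z,L)\,d\mu&=2\int_Jg_h(y)\,\omega(L+\log hy)\,y^{-3/2}\,dy.
\end{split}
\end{equation}

Write $p=q\psi$, with $q=y^{1/2}\phi(t+\log hy)$ and
$\psi=\chi(hy)e^{-\pi ihx}$. Since $\Delta q=y^{1/2}(\phi''-\frac14\phi)$, we
have $\Box q=0$, and so
\begin{equation*}
  \Box p=-q\,\Delta\psi-2y^2q_y\psi_y.
\end{equation*}
Here $|q|+|yq_y|\ll Ly^{1/2}$. Also $|\Delta\psi|+|y\psi_y|\ll(hy)^2$, as the
derivatives of $\chi$ are supported in $[1,2]$. Thus $\Box p\ll Lh^2y^{5/2}$,
and $\Box p=0$ for $y>2/h$. Group the cosets according to
$2^{-j}<h\Im\gamma z\le2^{1-j}$ and apply Lemma~\ref{lem:count}. Uniformly in
$z$ and $t$, we obtain
\begin{equation}\label{eq:source}
  \Box u\ll Lh^2\sum_{j\ge0}(2^jh)^{-5/2}\cdot2^jh\ll Lh^{1/2}.
\end{equation}

Consider the energy
\begin{equation*}
  E(t)=\|u_t\|^2+\int_T|\nabla u|^2\,dx\,dy-\frac14\|u\|^2.
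\end{equation*}
By Lemma~\ref{lem:gap} and the first line of~\eqref{eq:unfold}, we have
$E(t)\ge\|u_t\|^2$. Differentiate $E$ and integrate by parts. The boundary terms
cancel because $u$ is $\Gamma$-invariant, so~\eqref{eq:source} gives
\begin{equation*}
  E'(t)=2\Re\int_T(\Box u)\,\overline{u_t}\,d\mu\ll Lh^{1/2}E(t)^{1/2}.
\end{equation*}
Since $E(-1)=0$, the maximum $E^*$ of $E$ on $[-1,L]$ satisfies
$E^*\ll L^2h^{1/2}\sqrt{E^*}$. Hence
$\|u_t(\cdot,L)\|\le\sqrt{E^*}\ll L^2h^{1/2}$. By Cauchy--Schwarz and the second
line of~\eqref{eq:unfold},
\begin{equation*}
  \Big|\int_Jg_h(y)\,\omega(L+\log hy)\,y^{-3/2}\,dy\Big|\ll L^2h^{1/2},
\end{equation*}
uniformly in $\omega$. The supremum of the left side over all $\omega$ is
$\int_J|g_h(y)|y^{-3/2}\,dy$, which completes the proof.
\end{proof}

\section{Second Moment Analysis}\label{sec:moment}

In this section, we evaluate the integral in Proposition~\ref{prop:green}. By
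Lemmas~\ref{lem:g} and~\ref{lem:K}, the region $y>\rho/2$ makes an exponentially
small contribution, and the region $y<\rho^{-2}$ contributes
\begin{equation*}
  \ll\rho^{-1/2}\int_0^{\rho^{-2}}y^{-1/2}\,dy\ll\rho^{-3/2}.
\end{equation*}
In the remaining region we insert the Fourier series
$g=\sum_hg_h(y)e^{\pi ihx}$, which gives
\begin{equation}\label{eq:modes}
  \int_\HH Kg\,d\mu
  =\int_{\rho^{-2}}^{\rho/2}\sum_{h\in\mathbb Z}k_h(y)g_h(y)\,\frac{dy}{y^2}
  +O(\rho^{-3/2}).
\end{equation}

\begin{lemma}[The diagonal part of~\eqref{eq:modes}]\label{lem:diagonal}
We have
\begin{equation*}
  \int_{\rho^{-2}}^{\rho/2}k_0(y)g_0(y)\,\frac{dy}{y^2}
  =\frac1{4\pi\rho^{1/2}}\sum_{n\ge1}\frac{r_2(n)^2}{n^{3/2}}+O(\rho^{-3/2}).
\end{equation*}
\end{lemma}

\begin{proof}
The function $g_0$ is bounded and decays exponentially. So by
Lemma~\ref{lem:K}, the left side equals
\begin{equation*}
  \frac{2^{5/2}}{3\rho^{1/2}}\int_0^\infty g_0(y)y^{-1/2}\,dy+O(\rho^{-3/2}).
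\end{equation*}
From~\eqref{eq:F} we have $g_0(y)=y^2\sum_{n\ge1}r_2(n)^2(ye^{-2\pi ny})''$, and
\begin{equation*}
  \int_0^\infty y^{3/2}(ye^{-2\pi ny})''\,dy
  =\frac1{(2\pi n)^{3/2}}\int_0^\infty s^{3/2}(s-2)e^{-s}\,ds
  =\frac{3\sqrt\pi}{8(2\pi n)^{3/2}}.
\end{equation*}
Termwise integration is justified by the convergence of
$\sum r_2(n)^2n^{-3/2}$. It gives the result, since
$\frac{2^{5/2}}3\cdot\frac{3\sqrt\pi}8(2\pi)^{-3/2}=\frac1{4\pi}$.
\end{proof}

\begin{lemma}[The off-diagonal part of~\eqref{eq:modes}]\label{lem:offdiagonal}
We have
\begin{equation*}
  \sum_{h\ne0}\int_{\rho^{-2}}^{\rho/2}|k_h(y)g_h(y)|\,\frac{dy}{y^2}
  \ll\rho^{-3/2}\log^2\rho.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K} and Proposition~\ref{prop:fourier} with $L=2\log\rho$, the
sum is
\begin{equation*}
  \ll\rho^{-3/2}\sum_{h\ne0}\frac1{h^2}\int_{\rho^{-2}}^\infty|g_h(y)|y^{-3/2}\,dy
  \ll\rho^{-3/2}\log^2\rho\sum_{h\ge1}h^{-3/2}.\qedhere
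\end{equation*}
\end{proof}

Substituting Lemmas~\ref{lem:diagonal} and~\ref{lem:offdiagonal}
into~\eqref{eq:modes}, and recalling that $\rho=\pi R$, we find
\begin{equation*}
  R^2\int_\HH Kg\,d\mu
  =\frac14\Big(\frac R\pi\Big)^{\frac32}\sum_{n\ge1}\frac{r_2(n)^2}{n^{3/2}}
  +O\big(R^{\frac12}\log^2R\big).
\end{equation*}
Together with Proposition~\ref{prop:green}, this proves
Theorem~\ref{thm:main}.\qed

\end{document}
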